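\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{correspondence}{Correspondence Principle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\qand}{\quad \textrm{and} \quad}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the ergodic Pl\"unnecke inequalities]{A short proof of the ergodic Pl\"unnecke inequalities of Bj\"orklund and Fish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37A15; Secondary: 11B13, 11B30}
\keywords{Pl\"unnecke inequalities, ergodic bases, Banach densities}

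\begin{abstract}
We give a short proof of the Pl\"unnecke inequalities of Bj\"orklund and Fish for ergodic actions of countable abelian groups. Intersecting one decreasing sequence of measurable sets, we obtain a set for which Petridis's inequality holds with no error term, even when the set of translates is infinite. This removes the passage from finite to infinite sets on which the earlier proofs depend, and it uses nothing beyond the countable additivity of the measure. The resulting bounds on the upper and lower Banach densities of product sets are also proved in full.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General comments}
Throughout, $G$ is a countable abelian group, written multiplicatively, and $k$ is a positive integer. For $A, B \subset G$ we put
\[
AB = \big\{ ab \, : \, a \in A, \ b \in B \big\},
\]
and we write $A^k$ for the product of $k$ copies of $A$, with $A^0 = \{e\}$. Inequalities of Pl\"unnecke type, which originate in \cite{Pl}, say that if $A^k$ is large, then $AB$ must be substantially larger than $B$.

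Sizes will be measured by \emph{invariant means}, that is, by positive translation-invariant linear functionals $\lambda$ on $\ell^\infty(G)$ with $\lambda(1) = 1$. They form a non-empty weak*-compact convex set $\cL_G$. Writing $\lambda(B)$ for $\lambda(\chi_B)$, we identify them with the invariant finitely additive probability measures on $G$. The \emph{upper} and \emph{lower Banach densities} of $B \subset G$ are
\[
d^*(B) = \sup_{\lambda \in \cL_G} \lambda(B)
\qand
d_*(B) = \inf_{\lambda \in \cL_G} \lambda(B).
\]
Bj\"orklund and Fish \cite{BF} obtained Pl\"unnecke inequalities for both densities from inequalities for measure-preserving actions. Our purpose is to prove their results by a much simpler argument.

\subsection{A correspondence principle for product sets}
By a \emph{$G$-space} we mean a probability space $(X,\mu)$ with an action of $G$ by measurable measure-preserving maps. It is \emph{ergodic} if every invariant measurable set is null or conull. All subsets of $X$ below are understood to be measurable. For $A \subset G$ and $B \subset X$, we write $AB$ for the countable union $\bigcup_{a \in A} aB$. The standing assumption in \cite{BF} that $L^2(X,\mu)$ is separable will not be needed.

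Densities are tied to $G$-spaces by the following standard form of Furstenberg's principle \cite{Fu}. It is used only for the corollaries, and its proof is included in Appendix I.

\begin{correspondence}
For every extreme point $\lambda$ of $\cL_G$ and every $B \subset G$, one can find an ergodic $G$-space $(X,\mu)$, with $L^2(X,\mu)$ separable, and a set $\overline{B} \subset X$ such that
\[
\mu(\overline{B}) = \lambda(B)
\qand
\mu(A\overline{B}) \leq \lambda(AB) \quad \textrm{for all $A \subset G$}.
\]
\end{correspondence}

\subsection{Statements of the main results}
The definition, theorems and corollaries in this subsection are due to Bj\"orklund and Fish \cite{BF}.

\begin{definition}[Ergodic sets and bases]
A set $C \subset G$ is \emph{ergodic with respect to} an ergodic $G$-space $(X,\mu)$ if $\mu(CE) = 1$ whenever $\mu(E) > 0$. When $A^k$ has this property, $A$ is called an \emph{ergodic basis of order $k$ with respect to} $(X,\mu)$. If no space is named, the property is required for all ergodic $G$-spaces with separable $L^2$.
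\end{definition}

\begin{theorem}
\label{thm1}
If $A \subset G$ is an ergodic basis of order $k$ with respect to an ergodic $G$-space $(X,\mu)$, then every $B \subset X$ of positive measure satisfies
\[
\mu(AB) \geq \mu(B)^{1-\frac{1}{k}}.
\]
\end{theorem}

For an arbitrary set $A$, the density of $A^k$ enters the bound.

\begin{theorem}
\label{thm2}
Consider an ergodic $G$-space $(X,\mu)$, a set $A \subset G$ and a set $B \subset X$ of positive measure. If $\mu(AB) \leq K \cdot \mu(B)$, then $d^*(A^k) \leq K^k \cdot \mu(B)$ for all $k$. Equivalently,
\[
\mu(AB) \geq d^*(A^k)^{\frac{1}{k}} \cdot \mu(B)^{1-\frac{1}{k}}.
\]
\end{theorem}

In the two corollaries, $d$ stands for either $d^*$ or $d_*$, and $A, B$ are subsets of $G$ with $d(B) > 0$. A set $C \subset G$ is called \emph{equidistributed} if it is an increasing union of non-empty finite sets $C_n$ such that the average over $C_n$ of each non-trivial character of $G$ tends to zero.

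\begin{corollary}
\label{cor1}
If $A$ is an ergodic basis of order $k$, for instance if $A^k$ is equidistributed, then
\[
d(AB) \geq d(B)^{1-\frac{1}{k}}.
\]
\end{corollary}

\begin{corollary}
\label{cor2}
If $d(AB) \leq K \cdot d(B)$, then $d^*(A^k) \leq K^k \cdot d(B)$ for all $k$. Equivalently,
\[
d(AB) \geq d^*(A^k)^{\frac{1}{k}} \cdot d(B)^{1-\frac{1}{k}}.
\]
\end{corollary}

The hypothesis that $B$ has positive size is implicit in \cite{BF}, and nothing is lost by making it. For $B$ of size zero the displayed bounds are trivial (when $k=1$ one has to read $0^0 = 0$), while the assertions involving $K$ fail for $A = G$ and $B = \emptyset$.

\subsection{Connection to earlier works}
Pl\"unnecke inequalities for Banach densities on $\bN$ were first proved by Jin \cite{Jin1,Jin2}. The proof of Theorems \ref{thm1} and \ref{thm2} in \cite{BF} has three stages. First, for \emph{finite} $A$, the argument of Petridis \cite{Pe} is applied to sets $E \subset B$ which nearly minimize the ratio $\mu(AE)/\mu(E)$, at the cost of error terms depending on $|A|$. Second, an increment and exhaustion argument produces such subsets with measures bounded away from zero. Third, one passes to infinite $A$, using weak compactness in $L^2$, almost everywhere convergent Ces\`aro averages, Egorov's theorem and an integration over level sets.

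The only other proof that we know of is due to Bulinski and Fish \cite{BuF}. They replace the first stage by a Pl\"unnecke inequality for measure graphs, and then follow \cite{BF} to reach infinite sets. They also obtain extensions to $A^jB$ and to products of different sets, which we do not address.

The proof below has no error terms, needs neither the second nor the third stage, and never approximates $A$ by finite sets. It combines two known ideas.

The first is Petridis's idea \cite{Pe} of adding translates of an extremal set one at a time. We use the variant in which the ratio $|AE|/|E|$ is replaced by the submodular function $|AE| - K|E|$. For finite sets, this variant can be found in the Oxford lectures of Green and Ter\"av\"ainen \cite{Gr,Te}. Such functions also underlie Hamidoune's isoperimetric method; see Tao \cite{Tao} and, for group actions, Beck and Lecouvey \cite{BL}.

The second is the use of nested approximate minimizers, familiar from proofs of the Hahn decomposition theorem and of Ekeland's variational principle \cite{Ek}. Lemma \ref{extremal} is essentially an instance of that principle, although we prove it directly. A related existence result for submodular functions is \cite[Lemma 6.5]{BIS}. It assumes continuity along decreasing sequences, which $E \mapsto \mu(AE)$ may lack when $A$ is infinite.

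Our contribution is the observation that the second idea supplies exactly the extremal set required by the first, in every $G$-space and for every set $A$.

\subsection{An outline of the proof of Theorem \ref{thm1}}
Both theorems rest on the following proposition, in which ergodicity plays no role.

\begin{proposition}
\label{prop1}
Let $(X,\mu)$ be any $G$-space, and let $A \subset G$ and $B \subset X$ satisfy $\mu(B) > 0$ and $\mu(AB) \leq K \cdot \mu(B)$. Then there is a set $E \subset B$ of positive measure such that
\begin{equation}
\label{petridis}
\mu(ACE) \leq K \cdot \mu(CE) \quad \textrm{for all $C \subset G$}.
\end{equation}
In particular, $\mu(A^k E) \leq K^k \cdot \mu(E)$ for all $k$.
\end{proposition}

\subsubsection{Proof of Theorem \ref{thm1}}
Apply Proposition \ref{prop1} with $K = \mu(AB)/\mu(B)$. Since $A^k$ is ergodic and $E \subset B$ has positive measure,
\[
1 = \mu(A^k E) \leq K^k \cdot \mu(B) = \mu(AB)^k \cdot \mu(B)^{1-k},
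\]
and the theorem follows on taking $k$-th roots. \qed

\subsection{An outline of the proof of Theorem \ref{thm2}}
Here we also need the following estimate from \cite{BF}. Appendix II proves it directly in a few lines.

\begin{proposition}
\label{prop2}
In an ergodic $G$-space $(X,\mu)$, the inequality $d^*(C) \leq \mu(CE)$ holds for all $C \subset G$ and all $E \subset X$ of positive measure.
\end{proposition}

\subsubsection{Proof of Theorem \ref{thm2}}
With $E \subset B$ as in Proposition \ref{prop1}, Proposition \ref{prop2} gives
\[
d^*(A^k) \leq \mu(A^k E) \leq K^k \cdot \mu(B).
\]
The second form of the theorem is the case $K = \mu(AB)/\mu(B)$. \qed

\subsection{An overview of the paper}
Section \ref{sec:main} contains the proof of Proposition \ref{prop1}, and so completes the proof of Theorem \ref{thm1}. Appendix I treats the Correspondence Principle and the corollaries, and Appendix II treats Proposition \ref{prop2}.

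\section{Proof of Proposition \ref{prop1}}
\label{sec:main}

For $S \subset X$, put
\[
\varphi(S) = \mu(AS) - K \cdot \mu(S).
\]
This function is bounded and vanishes on null sets, and $\varphi(B) \leq 0$ by hypothesis.

\begin{lemma}
\label{extremal}
There is a set $E \subset B$ of positive measure such that $\varphi(E) \leq \varphi(F)$ for all $F \subset E$.
\end{lemma}

\begin{proof}
If $\varphi \geq 0$ on all subsets of $B$, take $E = B$. Otherwise, start from a set $B_0 \subset B$ with $\varphi(B_0) < 0$, and for $n \geq 1$ choose $B_n \subset B_{n-1}$ with
\[
\varphi(B_n) \leq \inf_{F \subset B_{n-1}} \varphi(F) + \frac{1}{n}
\qand
\varphi(B_n) \leq \varphi(B_{n-1}).
\]
(If a set with the first property fails the second, then $B_{n-1}$ itself has both.) Let $E = \bigcap_n B_n$. Since $\mu(AE) \leq \mu(AB_n)$ and $\mu(B_n) \to \mu(E)$, we have
\[
\varphi(E) \leq \lim_{n \to \infty} \varphi(B_n).
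\]
The limit is negative, so $E$ is not null. It is also at most $\varphi(F)$ for each $F \subset E$, because such an $F$ lies in every $B_{n-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Let $E$ be as in Lemma \ref{extremal}. Given any $S \subset X$, put $F = S \cap E$. Then $A(S \cup E) \setminus AS \subset AE \setminus AF$ and $\varphi(E) \leq \varphi(F)$, so
\begin{align*}
\mu\big(A(S \cup E)\big) - \mu(AS)
&\leq \mu(AE) - \mu(AF) \\
&\leq K \cdot \big( \mu(E) - \mu(F) \big)
= K \cdot \big( \mu(S \cup E) - \mu(S) \big).
\end{align*}
In other words, $\varphi(S \cup E) \leq \varphi(S)$. As $G$ is abelian and preserves $\mu$, the function $\varphi$ is translation-invariant. Hence
\[
\varphi(S \cup gE) = \varphi(g^{-1}S \cup E) \leq \varphi(g^{-1}S) = \varphi(S)
\]
for all $S \subset X$ and $g \in G$. Starting from $\varphi(\emptyset) = 0$ and adding one translate of $E$ at a time, we get $\varphi(CE) \leq 0$ for every finite $C \subset G$. This is \eqref{petridis} for finite $C$. Both sides of \eqref{petridis} are continuous along increasing sequences of sets $C$, so it holds for all $C \subset G$. The last assertion follows by taking $C = A^0, A^1, \ldots, A^{k-1}$ in turn.
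\end{proof}

The next two remarks compare this argument with the one in \cite{BF}, and are not used elsewhere.

\begin{remark}
One cannot simply minimize $\mu(AE)/\mu(E)$, even for finite $A$. Let $\bZ$ act by translation on the disjoint union of the cycles $\bZ/n\bZ$, $n \geq 2$, each carrying positive mass. Let $A = \{0,1\}$, and let $B$ omit exactly one point from each cycle. The part of $B$ in $\bZ/n\bZ$ has ratio $n/(n-1)$, so the infimum over subsets of $B$ is $1$. It is not attained, since $B$ contains no orbit.
\end{remark}

\begin{remark}
The large subsets constructed in the second stage of \cite{BF} come out of the same proof. Suppose that $A \neq \emptyset$ and $\mu(AB) = (1-\delta) K \mu(B)$ with $0 < \delta < 1$. Then we may start Lemma \ref{extremal} from $B_0 = B$, and
\[
-K \mu(E) \leq \varphi(E) \leq \varphi(B) = -\delta K \mu(B).
\]
Thus the set $E$ in Proposition \ref{prop1} can be chosen with $\mu(E) \geq \delta \cdot \mu(B)$.
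\end{remark}

\section{Appendix I: The Correspondence Principle and the corollaries}

\subsection{Proof of the Correspondence Principle}
Let $X$ be the Stone--\v{C}ech compactification of the discrete group $G$, on which $G$ acts by the continuous extensions of the translations. Taking closures, $S \mapsto \overline{S}$, is a $G$-equivariant isomorphism from the Boolean algebra of all subsets of $G$ onto that of the clopen subsets of $X$. We equip $X$ with the $\sigma$-algebra generated by the clopen sets.

By compactness, a finitely additive probability measure on the clopen sets is countably additive there, so it extends uniquely to this $\sigma$-algebra by Carath\'eodory's theorem. The formula $\mu(\overline{S}) = \lambda(S)$ therefore defines an affine bijection between $\cL_G$ and the invariant probability measures on $X$.

If $\lambda$ is extreme, then $\mu$ is ergodic. Indeed, an invariant set $Y$ with $0 < \mu(Y) < 1$ would exhibit $\mu$ as a proper convex combination of its normalized restrictions to $Y$ and $X \setminus Y$. Moreover $A\overline{B} \subset \overline{AB}$, and so $\mu(A\overline{B}) \leq \lambda(AB)$ for all $A \subset G$. Finally, restrict $\mu$ to the $\sigma$-algebra generated by the countably many translates of $\overline{B}$. This preserves the properties just established and makes $L^2(X,\mu)$ separable. \qed

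\subsection{Proof of Corollaries \ref{cor1} and \ref{cor2}}
Put $\alpha = 1$ if $A$ is an ergodic basis of order $k$, and $\alpha = d^*(A^k)$ otherwise. Applying Theorem \ref{thm1} or Theorem \ref{thm2} to $\overline{B}$, we obtain
\begin{equation}
\label{extreme}
\lambda(AB) \geq \alpha^{\frac{1}{k}} \cdot \lambda(B)^{1-\frac{1}{k}}
\end{equation}
for every extreme point $\lambda$ of $\cL_G$ with $\lambda(B) > 0$. As in \cite{BF}, we now appeal to Bauer's principle \cite[Theorem 7.69]{AB}, by which a weak*-continuous real affine function on $\cL_G$ attains both its maximum and its minimum at extreme points. If $d = d^*$, choose an extreme $\lambda$ with $\lambda(B) = d^*(B)$. If $d = d_*$, choose one with $\lambda(AB) = d_*(AB)$. In both cases $\lambda(B) \geq d(B) > 0$ and $\lambda(AB) \leq d(AB)$, so \eqref{extreme} yields
\[
d(AB) \geq \alpha^{\frac{1}{k}} \cdot d(B)^{1-\frac{1}{k}}.
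\]
This contains the inequalities of both corollaries.

It remains to see that an equidistributed set $C = \bigcup_n C_n$ is ergodic. Let $E$ have positive measure in an ergodic $G$-space. By the spectral theorem and dominated convergence, the averages $|C_n|^{-1} \sum_{g \in C_n} \chi_{gE}$ converge in $L^2$ to the projection of $\chi_E$ onto the invariant functions, which is the constant $\mu(E) > 0$. They all vanish outside $CE$, so $\mu(CE) = 1$. \qed

\section{Appendix II: Proof of Proposition \ref{prop2}}

We use the standard proof of the mean ergodic theorem for an invariant mean. Fix $\lambda \in \cL_G$ and define
\[
\nu(S) = \lambda\big( g \mapsto \mu(gE \cap S) \big), \quad S \subset X.
\]
This set function is finitely additive and $0 \leq \nu \leq \mu$, so it is a measure which is absolutely continuous with respect to $\mu$. It is $G$-invariant because $\lambda$ and $\mu$ are. By ergodicity its Radon--Nikodym derivative is constant, and the constant is $\nu(X) = \mu(E)$. Since $\mu(gE \cap CE) = \mu(E)$ for every $g \in C$, we conclude that
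\[
\mu(E) \cdot \mu(CE) = \nu(CE) \geq \lambda(C) \cdot \mu(E).
\]
Now divide by $\mu(E)$ and take the supremum over $\lambda$. \qed

\end{document}
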